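\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Logarithmic and polynomial resistance of\\ low-dimensional branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
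\maketitle

\begin{abstract}
Let $R(n)$ be the expected resistance from the root to level $n$ in the trace of a
critical oriented branching random walk in $\Z^d\times\Z_+$, conditioned to survive.
For $d=1$ we prove that $R(n)\asymp\log n$, as conjectured by J\'arai and Mata L\'opez.
For $d\ge3$ we prove that $R(n)\ge cn^\zeta$ with a universal $\zeta>0$, which answers
their question about polynomial lower bounds in $d=3,4,5$. The case $d=2$ remains open.\\
\emph{Key-words:} electrical resistance; branching random walk; anomalous diffusion\\
\emph{MSC 2020:} 60K50 (Primary) 60J80, 60K35, 31C20 (Secondary)
\end{abstract}

\section{Introduction}

Start a critical branching random walk with one particle at the origin $o$ of $\Z^d$,
and condition it never to die out. Let each birth, from a parent at $(x,t)$ to a child
at $(y,t+1)$, contribute a unit resistor between these two points. The resulting network,
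with parallel edges kept, is the \emph{trace}. Write $\cR_n$ for its effective resistance
between $(o,0)$ and level $n$, and put $R(n)=\E\cR_n$.

The resistance is linear when $d>6$, by Barlow, J\'arai, Kumagai and Slade \cite{BJKS}.
J\'arai and Nachmias \cite{JN} proved that $R(n)=O(n^{1-\alpha})$ for $d\le5$, and
J\'arai and Mata L\'opez \cite{JM} proved that $R(n)=O(n\log^{-\xi}n)$ for $d=6$.
For $d\le5$ the only lower bound recorded in \cite{JM} is $c\log n$. It was predicted
there that this is the true order for $d=1$, and perhaps for $d=2$, while for
$3\le d\le5$ the growth should be polynomial. We prove the predictions for $d=1$ and for
$3\le d\le5$, under the assumptions listed in Section~\ref{ssec:assumptions}.

\begin{theorem}\label{thm:one}
If $d=1$, then $c\log n\le R(n)\le C\log n$ for all $n\ge2$.
\end{theorem}

\begin{theorem}\label{thm:three}
There is a universal $\zeta>0$ such that the following holds when $d\ge3$. Almost surely,
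for all large $n$, the resistance between the set of vertices at levels at most $n$ and
level $6n$ is at least $n^\zeta$. In particular, $R(n)\ge cn^\zeta$.
\end{theorem}

To our knowledge, Theorem~\ref{thm:one} is the first determination of the order of $R(n)$
in a dimension below six. Theorem~\ref{thm:three} and \cite{JN} together place $R(n)$
between $cn^\zeta$ and $Cn^{1-\alpha}$ for $d=3,4,5$.

Resistance is of interest because, along with the volume, it governs simple random walk
on the trace \cite{Ke,BJKS}. The first $n$ levels contain about $n^2$ edges in every
dimension, so the two theorems describe two different regimes for the walk. Given the
trace, let $g_T$ be the expected number of visits to the root up to time $T$ by the walk
started there, divided by the degree of the root.

\begin{corollary}\label{cor:walk}
(i) If $d=1$, then $\E g_T\asymp\log T$.\\
(ii) If $d\ge3$, then almost surely $g_T\ge T^{\zeta/6}$ for all large $T$. Moreover, for
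all large $n$, the walk started from a degree-biased vertex at level at most $n$ reaches
level $6n$ within $n^{2+\zeta/2}$ steps with probability at most $n^{-\zeta/4}$.
\end{corollary}

Thus the spectral dimension, as measured by $g_T$, equals $2$ for $d=1$. For $d\ge3$ it
is strictly less than $2$, and the walk from a typical starting point is subdiffusive.

We now describe the proofs and their sources. When $d=1$, a typical site at level $n$
holds about $\sqrt n$ particles, and crossing a region of this density costs $O(1)$ per
scale. However, the occupied region has holes on all scales; see \cite{MMP} for the
fractal boundary of its scaling limit. One must show that these holes do not create
bottlenecks, even on rare events, since $R(n)$ is an expectation. Our key estimate,
Lemma~\ref{lem:exit}, says that the backbone is unlikely to escape for good from a
cluster of densely populated cells. It uses a last exit decomposition, a device familiar
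from Lawler's work on intersections of random walks \cite{Law}. The estimate feeds an
induction on scales. The plan of such an induction, with good and bad stretches of the
backbone and a penalty for large displacements, is due to \cite{JN}. We apply it to a
distance modelled on the Whitney decomposition of a domain, rather than to the resistance
itself. We also need a uniform lower bound on the particle density. Lalley \cite{La}
proved uniform convergence of the density under stronger assumptions; we prove the
one-sided bound directly.

For lower bounds, \cite{JM} suggests counting pivotal edges, and notes that in
$3\le d\le5$ this would need a certain exponent to be less than $1$. We count dead ends
instead. All but a polynomially small fraction of the particles of a generation can only
get to much higher levels by first going back in time. The remaining particles form a
small cutset. The proof uses Kallenberg's backward tree \cite{Ka}. It is a quantitative
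space-time version of the idea behind Tribe's theorem \cite{Tr}, that for $d\ge3$ a
typical point of the support of super-Brownian motion is its own connected component.
For related progress on graphs built from a line, see \cite{DFH} (a polynomial lower bound
for long-range percolation) and \cite{BH} (existence of resistance exponents). We do not
use those results.

We do not settle $d=2$, which is borderline for both arguments. There the factor
$\sqrt{r/h}$ in Lemma~\ref{lem:exit} would be replaced by $1$, and the convergent sum of
$s^{-3/2}$ in \eqref{e:inward} by a sum of $s^{-1}$.

\subsection{Assumptions}\label{ssec:assumptions}

The progeny distribution $p$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. The third
moment assumed in \cite{JN,JM} is not needed here. The step distribution $\bp^1$ is
symmetric, has an exponential moment, and its support generates $\Z^d$. Its $n$-fold
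convolution is $\bp^n$. An \emph{ordinary} branching random walk starts from one particle
and is not conditioned. Its law is denoted by $\bP'$.

We use the backbone construction of the conditioned process \cite{Ke,LPP}. There is a path
$V_0,V_1,\dots$ whose positions $S_0,S_1,\dots$ form a random walk. Each $V_j$ is the root
of a \emph{bush}: it has $i$ children off the backbone with probability $(i+1)p(i+1)$, and
these start ordinary branching random walks. Let $\omega_j$ consist of $S_{j+1}-S_j$ and
the bush of $V_j$, with positions taken relative to its root. The $\omega_j$ are i.i.d.,
and we extend them to $j\in\Z$. Let $G[a,b]$ be the finite multi-graph traced by the
backbone from $V_a$ to $V_b$ and by the bushes of $V_a,\dots,V_{b-1}$.

As in \cite{JN,JM}, we write the proofs for walks of period $1$. For period $2$ one works
throughout in the sublattice of space-time points that the walk can reach, and only
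constants change. Constants $c,C$ depend only on $p$ and $\bp^1$, unless stated otherwise.

\subsection{Electrical resistance}

We need three standard facts \cite[Chapter 2]{LP}. Adding edges or identifying vertices
does not increase resistance. If $\Pi_j$ are disjoint edge cutsets between two sets, the
resistance between these sets is at least $\sum_j1/|\Pi_j|$ (Nash-Williams). Finally,
\begin{equation}\label{e:dirichlet}
\Reff(u\leftrightarrow v)=\sup_f\frac{(f(u)-f(v))^2}{\mathcal E_G(f)},\qquad
\mathcal E_G(f)=\sum_{\text{edges }\{w,w'\}\text{ of }G}(f(w)-f(w'))^2 .
\end{equation}

\subsection{A multiscale distance}

Let $d=1$. Fix a finite subset $\mathcal S$ of the support of $\bp^1$ such that the
vectors $(y,1)$, $y\in\mathcal S$, generate $\Z^2$. There is then an $L_0$ such that any
nearest neighbours $v,v'\in\Z^2$ are joined by a path of at most $L_0$ steps $\pm(y,1)$
that stays within distance $L_0$ of $v$.

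Let $G$ be one of the graphs $G[a,b]$. A site $(x,t)$ is \emph{$h$-thick} if, for every
$y\in\mathcal S$, at least $h$ edges of $G$ join it to $(x+y,t+1)$. Given an offset
$z\in\Z^2$, the \emph{boxes of order $j$} are the sets
\[
z+[i2^j,(i+1)2^j)\times[i'4^j,(i'+1)4^j),\qquad i,i'\in\Z .
\]
Write $Q_j(v)$ for the one that contains $v$. A box of order $0$ is \emph{full} if it is a
vertex of $G$. A box of order $j\ge1$ is full if every site within distance $L_0$ of it is
$2^j$-thick. Sub-boxes of full boxes are full.

Let $\bW$ be the graph whose vertices are the full boxes, with three kinds of edges:
the edges of $G$; edges from each full box of order $j\ge1$ to its eight sub-boxes of
order $j-1$; and edges between full boxes of the same order $j\ge1$ that share a side.
With $d_\bW$ the graph distance, define for vertices $u,v$ of $G$
\[
\delta^G_k(u,v)=\max_z\ \min_{i,j}\ \big[(k-i)+d_\bW(Q_i(u),Q_j(v))+(k-j)\big].
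\]
The minimum is over those $0\le i,j\le k$ for which the two boxes are full.

\begin{lemma}\label{lem:dist}
(i) The quantity $\delta^G_k$ is translation invariant, does not increase when $G$ is
enlarged, obeys the triangle inequality, and satisfies $\delta^G_{k+1}\le\delta^G_k+2$.\\
(ii) In $G$ we have $\Reff(u\leftrightarrow v)\le C(\delta^G_k(u,v)+2k)$.
\end{lemma}

\begin{proof}
If $Q_j(v)$ and $Q_{j'}(v)$ are full and $j,j'\le k$, their distance in $\bW$ is at most
$|j-j'|\le(k-j)+(k-j')$. This gives the triangle inequality. The rest of (i) is immediate.

For (ii), fix $z$, and extend a function $f$ on $G$ to $\bW$ by averaging over boxes. Let
$\{Q,Q'\}$ be an edge of the second or third kind, and let $j$ be the larger order. Then
$Q\cup Q'$ is a rectangle with sides at most $2\cdot4^j$, and $|Q|,|Q'|\ge8^{j-1}$. The
Poincar\'e inequality in this rectangle gives
\[
(f(Q)-f(Q'))^2\le C\,\frac{16^j}{8^j}\sum_{\{w,w'\}\subset Q\cup Q'}(f(w)-f(w'))^2 ,
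\]
with the sum over nearest neighbours. Add these inequalities over all such edges. A pair
$\{w,w'\}$ gets total weight at most $C2^{j(w)}$, where $j(w)$ is the largest order of a
full box containing $w$. The pair is joined by a path of at most $L_0$ steps, each carried
by at least $2^{j(w)}$ parallel edges of $G$. Each step serves boundedly many pairs. Hence
$\mathcal E_\bW(f)\le C\mathcal E_G(f)$. By Cauchy--Schwarz,
$(f(u)-f(v))^2\le d_\bW(u,v)\,\mathcal E_\bW(f)$. Since
$d_\bW(u,v)\le\delta^G_k(u,v)+2k$, the claim follows from \eqref{e:dirichlet}.
\end{proof}

We abbreviate $\delta^G_k((S_s,s),(S_t,t))$ to $\delta^G_k(s,t)$, and set
\[
\Delta_k=\delta_k^{G[-4^k,\,4^k]}(0,4^k).
\]
Most of the paper is devoted to the following bound.

\begin{theorem}\label{thm:main}
If $d=1$, then $\sup_k\E\Delta_k<\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:one} assuming Theorem \ref{thm:main}]
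Let $Z_j$ be the size of generation $j$, so that $\E Z_j=1+\sigma^2j$. The Nash-Williams
and Jensen inequalities give $R(n)\ge\sum_{j=1}^n(1+\sigma^2j)^{-1}$.

For the upper bound, let $J$ be minimal with $4^J\ge n$, and let $G=G[0,4^J]$. For $k<J$,
Lemma~\ref{lem:dist}(i) gives
\[
\delta^G_{k+1}(1,4^{k+1})\le2+\delta^G_k(1,4^k)+\sum_{i=1}^3\delta^G_k(i4^k,(i+1)4^k).
\]
Each term of the last sum is bounded by a copy of $\Delta_k$. Thus
$\E\delta^G_J(1,4^J)\le CJ$. Now $\cR_n$ is at most the resistance in $G$ between the
images of $V_0$ and $V_{4^J}$. By Lemma~\ref{lem:dist}(ii), this has mean at most $1+CJ$.
\end{proof}

\subsection{Branching process and random walk estimates}

Kolmogorov's estimate states that
\begin{equation}\label{e:kolm}
\theta(n):=\bP'(Z_n>0)\sim2/(\sigma^2n).
\end{equation}
Let $\mathcal T^{(n)}$ be the conditioned process with the descendants of $V_n$ replaced by
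an ordinary branching random walk. For a non-negative function $F$ of a branching random
walk with a marked particle, the size-biasing formula \cite{LPP} reads
\begin{equation}\label{e:bias}
\E'\sum_{w\text{ in generation }n}F(\mathcal T,w)=\E F(\mathcal T^{(n)},V_n).
\end{equation}
In particular, the law of the first $n$ generations of the conditioned process has density
$Z_n$ with respect to $\bP'$.

From \cite[Chapter 2]{LL} we use the local central limit theorem, the bound
$\bp^n(x)\le Cn^{-d/2}$, and, for $d=1$,
\begin{equation}\label{e:smooth}
\sum_y|\bp^n(y+1)-\bp^n(y)|\le C/\sqrt n .
\end{equation}
We also use that $\E\max_{t\le n}|S_t-S_0|^q\le C_qn^{q/2}$ for every $q$.

Finally, let $\xi_i\ge0$ be independent, with $\E\xi_i^2\le b\,\E\xi_i$ and
$\sum_i\E\xi_i\ge\mu$. Using $e^{-x}\le1-x+x^2/2$ in the Chernoff bound gives
\begin{equation}\label{e:tail}
\bP\Big(\sum_i\xi_i\le(1-\eta)\mu\Big)\le\exp(-\eta^2\mu/2b),\qquad0<\eta<1 .
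\end{equation}

\section{Induction Scheme}

In Sections 2--6 we have $d=1$. The first ingredient converts a large population into
thick sites. It is proved in Section~\ref{sec:dense}.

\begin{proposition}\label{prop:thick}
There is a $C_1\ge1$ with the following property. Let $A\ge1$ and $L\ge C_1$, and let
$\tau$ be a power of $4$ that is large in terms of $A$. Start independent ordinary
branching random walks at time $0$ from at least $e^{C_1A^2}L\tau$ particles located in
$[-\sqrt\tau,\sqrt\tau]$. With probability at least $1-CAe^{-cL}$, all sites of
$[-A\sqrt\tau,A\sqrt\tau]\times[\tau/2,2\tau]$ are $\sqrt\tau$-thick in their trace.
\end{proposition}

Put $\kappa=4C_1+4$, and define $\eps$ by $(\kappa+2)\eps=1/16$. Let $r=4^k$, and call the
multiples of $r$ \emph{grid times}. To an interval $I=[s,t]$ whose endpoints are grid
times we attach the parameters
\begin{equation}\label{e:param}
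T=\frac{t-s}{r},\qquad\ell=T^\eps\sqrt r,\qquad H=T^{\kappa\eps}r,\qquad A=\sqrt{\eps\log T},
\end{equation}
and we let $\tau$ be the smallest power of $4$ with $\sqrt\tau\ge4\ell$. Note that $\tau$
is a multiple of $r$ and that $\tau\le64T^{2\eps}r$. The phrase ``for large $T$ and $k$''
means for all $T\ge T_0$ and all $k\ge k_0(T)$. We use it in the same way with $M$ in
place of $T$.

\begin{definition}
Let $I=[s,t]$ and $a=s-Tr$. Partition $\Z$ into \emph{cells} of length $\sqrt r$, one of
which begins at $S_a$. A cell is \emph{heavy} at time $u$ if it then contains at least $H$
descendants of $V_a$, and \emph{light} otherwise. A \emph{chain} is a sequence $(x_u)$,
indexed by the grid times $u\in[s-\tau,t-\tau]$, such that:
\begin{itemize}
\item[(1)] the cell of $x_u$ is heavy at time $u$;
\item[(2)] $|x_{u+r}-x_u|\le2\ell$;
\item[(3)] $|x_{s-\tau}-S_s|\le A\sqrt\tau$ and $|x_{t-\tau}-S_t|\le A\sqrt\tau$.
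\end{itemize}
We say that $I$ is \emph{linked} if a chain exists. For large $T$, this event depends only
on $(\omega_j)_{a\le j<t}$.
\end{definition}

\begin{theorem}[Chains exist]\label{thm:chains}
There is a $c_0\in(0,1)$ such that, for large $T$ and $k$, the interval $I$ is linked with
probability at least $1-T^{-c_0}$.
\end{theorem}

Next we subdivide the backbone. Set
\[
\nu=\lceil2/c_0\rceil,\qquad N=\lceil4\nu/c_0\rceil,\qquad\beta=\nu/N\le c_0/4,\qquad\gamma=\beta\eps .
\]
Let $m$ be a multiple of $N$, and put $M=4^m$, $K=M^{1/N}$ and $G=G[-Mr,Mr]$.

\begin{definition}
For $0\le j\le N$, the \emph{intervals of rank $j$} are the intervals
$[iK^jr,(i+1)K^jr]$, $i\in\Z$, contained in $[0,Mr]$. Those of rank $0$ are called
\emph{blocks}. An interval $[s,t]$ is \emph{good} if $\delta_k^G(s,t)\le M^2$. Let $\cB$ be
the set of blocks that lie in no good interval of rank at least $\nu$. Let $\cB'$ be the
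set of blocks that lie in no linked interval of rank at least $\nu$.
\end{definition}

For a block $B=[b,b+r]$ write
\[
\omega_B=(\omega_j)_{b-r\le j<b+r},\qquad
X_B=r^{-1/2}\max_{|j-b|\le r}|S_j-S_{b-r}|,\qquad
\Delta_B=\delta_k^{G[b-r,b+r]}(b,b+r).
\]
Both $X_B$ and $\Delta_B$ are functions of $\omega_B$, and $\Delta_B$ has the law of
$\Delta_k$. The maximal good intervals of rank at least $\nu$, together with the blocks of
$\cB$, tile $[0,Mr]$. Hence Lemma~\ref{lem:dist}(i) gives
\begin{equation}\label{e:split}
\Delta_{k+m}\le2m+M^3+\sum_{B\in\cB}\Delta_B .
\end{equation}
To make this a contraction we need two facts. There should be far fewer than one bad block
on average, and knowing the inside of a block should not make it much more likely to be bad.

\begin{theorem}[Analysis of bad blocks]\label{thm:bad}
For large $M$ and $k$ the following hold.\\
(i) $\E|\cB'|\le CM^{-3\beta}$.\\
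(ii) For each block $B$, on the event $\{X_B\le M^\gamma\}$ we have
\[
\bP(B\in\cB\mid\omega_B)\le2\,\bP(B\in\cB')+M^{-2}.
\]
\end{theorem}

\section{Existence of Chains}

This section contains the proof of Theorem~\ref{thm:chains}. Put $s'=s-\tau$ and
$t'=t-\tau$, and let $u,v$ denote grid times. We grow a cluster of cells from the
backbone. Let $U_{s'}$ be the cell of $S_{s'}$. For $s'\le u<t'$, let $U_{u+r}$ be the union
of all cells at distance at most $\ell$ from some cell of $U_u$ that is heavy at time $u$.
These sets are increasing functions of the particle counts.

For $s'<u<t'$, let $E_u$ be the event that $S_u$ lies in a light cell of $U_u$, that
$|S_u-S_{s'}|\le T^\eps\sqrt{u-s'}$, and that $S_v\notin U_v$ for all $v\in(u,t']$.

\begin{lemma}\label{lem:exit}
For large $T$ and $k$, and all $h\ge r$,
\[
\sum_{u:\ h<u-s'\le2h}\bP(E_u)\le C\,T^{(\kappa+2)\eps}\sqrt{r/h}.
\]
\end{lemma}

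\begin{proof}
Condition on $(\omega_j)_{j<s'}$, and translate space so that $S_{s'}=0$. The bushes
attached before time $s'$ then make a fixed contribution to the particle counts. We also
define the sets $U_u$ under $\bP'$, by keeping this contribution and replacing the
descendants of $V_{s'}$ by an ordinary branching random walk.

Given the sets $U_v$, let $\Es(x,u)$ be the probability that an independent random walk,
started from $x$ at time $u$, is outside $U_v$ at every grid time $v\in(u,t']$. For a
particle $w$ at $(x_w,u)$, let $\Es_w$ be the value of $\Es(x_w,u)$ computed after erasing
all strict descendants of $w$. Put $\rho=T^\eps\sqrt{2h}$, and let $\chi(w)$ be the
indicator that $x_w$ lies in a light cell of $U_u$ and $|x_w|\le\rho$.

Erasing the strict descendants of $V_u$ can only shrink the sets $U_v$, and it makes them
independent of the backbone steps after time $u$. Together with \eqref{e:bias}, this gives
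\[
\bP(E_u)\le\E\big[\chi(V_u)\,\Es_{V_u}\big]=\E'\sum_w\chi(w)\,\Es_w .
\]
Under $\bP'$ the particle $w$ is childless with probability $p(0)>0$, independently of
$\chi(w)$ and $\Es_w$. When it is childless, $\Es_w=\Es(x_w,u)$. So we may replace $\Es_w$
by $\Es(x_w,u)$, at the cost of a factor $1/p(0)$.

A light cell holds fewer than $H$ particles. Also, the sum over $w$ is empty unless the
ordinary process survives for $h$ generations, an event that we call $\mathcal H$. Therefore
\begin{equation}\label{e:flux}
\bP(E_u)\le\frac{H}{p(0)}\,\E'\Big[\bone_{\mathcal H}\sum_F\max_{x\in F}\Es(x,u)\Big],
\end{equation}
where $F$ ranges over the cells contained in $U_u\cap[-2\rho,2\rho]$.

Next we replace the maximum by an average. We have $\Es(x,u)=\sum_y\bp^r(y-x)\phi(y)$ with
$0\le\phi\le1$. Let $\lambda=(\log T)^{2/3}$, and let $x,x'$ lie in the same cell. For
large $T$ and $k$, the local limit theorem gives
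\[
\bp^r(y-x)\le Ce^{C\lambda}\,\bp^r(y-x')\le T^\eps\,\bp^r(y-x')
\quad\text{when }|y-x|\le\lambda\sqrt r .
\]
The remaining $y$ have total mass at most $Ce^{-c\lambda^2}\le T^{-2}$. Hence
\begin{equation}\label{e:harnack}
\max_{x\in F}\Es(x,u)\le T^\eps r^{-1/2}\sum_{x\in F}\Es(x,u)+T^{-2}.
\end{equation}

Now fix the sets $U_v$, and start an independent random walk at time $s'$ from each site of
$[-4\rho,4\rho]$. If $|x|\le2\rho$ and $u-s'\le2h$, the expected number of these walks at
$(x,u)$ is at least $1/2$, by Chebyshev's inequality. For each walk there is at most one
last grid time $u\le t'$ at which it is in $U_u$. Consequently
\begin{equation}\label{e:last}
\sum_{u:\ h<u-s'\le2h}\ \sum_{x\in U_u,\ |x|\le2\rho}\Es(x,u)\le2(8\rho+1).
\end{equation}
The sums involve at most $T$ times $u$ and at most $C\rho/\sqrt r$ cells. Also
$\bP'(\mathcal H)\le C/h$ by \eqref{e:kolm}. Combining \eqref{e:flux}--\eqref{e:last}, the
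sum in the lemma is at most
\[
C\,\frac Hh\,T^\eps\,\frac{\rho}{\sqrt r}\le C\,T^{(\kappa+2)\eps}\sqrt{r/h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
We first discard three events.

(a) One of $|S_s-S_{s'}|$ and $|S_t-S_{t'}|$ exceeds $A\sqrt\tau$. By the central limit
theorem, this has probability at most $Ce^{-cA^2}=CT^{-c\eps}$.

(b) We have $|S_v-S_u|>T^\eps\sqrt{v-u}$ for some grid times $a\le u<v\le t$. By a high
moment bound, this has probability at most $C/T$.

(c) Event (b) does not occur, and the cell of $S_u$ is light for some grid time
$u\in[s',s'+T^{1/4}r]\cup\{t'\}$. For such $u$ we have $Tr/2\le u-a\le2Tr$, and $S_u$ lies
in one of the $CT^{1/2+\eps}$ cells nearest to $S_a$. By \eqref{e:bias}, the probability
for a given $u$ is at most the expected number of particles that an ordinary process has
in light cells among these, after $u-a$ generations. This is at most
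$CHT^{1/2+\eps}\theta(u-a)$. Summing over $u$, event (c) has probability at most
$CT^{(\kappa+1)\eps-1/4}$.

Suppose that none of (a)--(c) occurs. If $S_{t'}\in U_{t'}$, we can follow the definition of
$U$ backwards. This gives a sequence of heavy cells, one for each grid time, leading from
the cell of $S_{s'}$ to the cell of $S_{t'}$. Points in consecutive cells differ by at most
$\ell+2\sqrt r\le2\ell$, so $I$ is linked.

Otherwise, let $u<t'$ be the last grid time with $S_u\in U_u$. Since
$|S_{u+r}-S_u|\le\ell$, the cell of $S_u$ must be light. Hence $u-s'>T^{1/4}r$, and $E_u$
occurs. Apply Lemma~\ref{lem:exit} with $h=2^jT^{1/4}r$ and sum over $j\ge0$. This case
has probability at most $CT^{(\kappa+2)\eps-1/8}=CT^{-1/16}$. Each of the four error
probabilities is at most a constant times a negative power of $T$.
\end{proof}

\section{Analysis of Dense Regions}\label{sec:dense}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
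Let $N_t(F)$ be the number of particles in $F\subset\Z$ at time $t$. For a single ancestor
at $y$, decomposing pairs of particles by their last common ancestor gives
\begin{equation}\label{e:second}
\begin{split}
\E'N_t(F)^2&=\E'N_t(F)+\sigma^2\sum_{i=0}^{t-1}\sum_z\bp^i(z-y)\,\bp^{t-i}(F-z)^2\\
&\le C|F|\sqrt t\ \E'N_t(F).
\end{split}
\end{equation}
So \eqref{e:tail} applies to counts in $F$, $t$ generations ahead, with $b=C|F|\sqrt t$. It
also applies, with $b=C\sqrt t$, to the number of edges from $(x,t)$ to $(x+y,t+1)$ for
$y\in\mathcal S$.

We pass a density bound down through finer and finer grids. Write $\tau=4^j$, and let
$i_0\le i\le i_1:=\lfloor j/3\rfloor$, where $i_0\ge4$ is a constant chosen below. Put
\[
s_i=16^{-i}\tau,\qquad\ell_i=8^{-i}\sqrt\tau,\qquad
\Omega_i=\big\{(x,t):|x|\le(A+2^{2-i})\sqrt\tau,\ (\tfrac12-2^{2-i})\tau\le t\le2\tau\big\}.
\]
An \emph{$i$-test} is a pair $(F,t)$, where $F$ belongs to the partition of $\Z$ into
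intervals of length $\ell_i$, $t\in s_i\Z$, and $F\times\{t\}\subset\Omega_i$. It is
\emph{passed} if $N_t(F)\ge\varrho_i\ell_i$, where
\[
\varrho_{i_0}=L\sqrt\tau,\qquad\varrho_{i+1}=(1-2^{-i/2})(1-C_22^{-i})\varrho_i .
\]
The constant $C_2$ comes from \eqref{e:mean} below. We choose $i_0$ so that
$\varrho_i\ge L\sqrt\tau/2$ for all $i\ge i_0$. There are at most $CA\,128^i$ $i$-tests.

If $C_1$ is large, the local limit theorem shows that the mean number of particles at each
site of $\Omega_{i_0}$ is at least $2L\sqrt\tau$. By \eqref{e:tail}, each $i_0$-test fails
with probability at most $e^{-cL}$.

Now let $(x,t)\in\Omega_{i+1}$, and choose $t'\in s_i\Z$ with $s_i\le t-t'<2s_i$. Condition
on the process up to time $t'$, and suppose that all $i$-tests at time $t'$ are passed. The
intervals in these tests cover all $y$ with $|y-x|\le2^{-i}\sqrt\tau$. By Chebyshev's
inequality and \eqref{e:smooth}, the conditional mean of $N_t(\{x\})$ is at least
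\begin{equation}\label{e:mean}
\varrho_i\sum_F\ell_i\min_{y\in F}\bp^{t-t'}(x-y)
\ge\varrho_i\Big(1-C4^{-i}-\frac{C\ell_i}{\sqrt{s_i}}\Big)\ge\varrho_i(1-C_22^{-i}).
\end{equation}
Take $\eta=2^{-i/2}$ in \eqref{e:tail}. For $i<i_1$, an $(i+1)$-test at time $t$ then fails
with conditional probability at most $\exp(-c2^{-i}\varrho_i/\sqrt{s_i})\le\exp(-cL2^i)$.

For $i=i_1$ we count edges instead. By \eqref{e:mean}, the conditional mean number of edges
from $(x,t)$ to $(x+y,t+1)$ is at least $cL\sqrt\tau\ge2\sqrt\tau$ for $y\in\mathcal S$,
if $C_1$ is large. So $(x,t)$ fails to be $\sqrt\tau$-thick with conditional probability at
most $C\exp(-cL4^{i_1})$. There are at most $CA\,512^{i_1}$ such sites.

The total probability of failure is at most
$CA\sum_{i\ge0}512^i\exp(-cL2^i)\le CAe^{-cL}$, provided that $L\ge C_1$ and $C_1$ is large.
\end{proof}

\section{Analysis of Bad Blocks}

\begin{proof}[Proof of Theorem \ref{thm:bad}(i)]
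By Theorem~\ref{thm:chains}, an interval of rank at least $\nu$ is unlinked with
probability at most $K^{-c_0\nu}\le K^{-2}$. Consider the $K$ intervals of rank $j\ge\nu$
inside a given interval of rank $j+1$. Those in even positions are linked independently of
each other, and so are those in odd positions. Hence the probability that at least $8N$ of
them are unlinked is at most $2K^{4N}K^{-8N}=2M^{-4}$.

Outside an event of probability $2M^{-3}$, this happens in no interval, and then
$|\cB'|\le(8N)^NK^\nu=CM^\beta$. Moreover, $\cB'$ is empty if $[0,Mr]$ is linked, and always
$|\cB'|\le M$. Thus $\E|\cB'|\le CM^{\beta-c_0}+2M^{-2}\le CM^{-3\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}(ii)]
Fix a value of $\omega_B$ with $X_B\le M^\gamma$. Let $\omega'$ be obtained from $\omega$ by
replacing $\omega_B$ with an independent copy. In both configurations take $S_{-Mr}=0$.
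Call the bushes that are not replaced \emph{old}.

Let $\mathcal G$ be the event that the new copy also has $X_B\le M^\gamma$, and that its
$2r$ bushes, roots excluded, never have more than $M^\gamma r$ particles in total at any
one time. This total is a submartingale with mean at most $2\sigma^2r$. So
$\bP(\mathcal G)\ge1/2$ for large $M$, by Doob's inequality. The event $\mathcal G$ is
independent of $\omega$.

Let $I=[s,t]\supset B$ be an interval of rank at least $\nu$, with parameters
\eqref{e:param}. Then $T\ge M^\beta$, and so $T^\eps\ge M^\gamma$. Let $u\in[s-\tau,t-\tau]$
be a grid time, and let $y\in\sqrt r\,\Z$ satisfy $|y-S_s|\le M^2\sqrt r$. We say that
$(I,u,y)$ \emph{fails} if, in $\omega$, the old bushes of $G$ have at least $H/2$
non-backbone particles in $[y-\sqrt\tau,y+\sqrt\tau]$ at time $u$, and yet some site of
\begin{equation}\label{e:rect}
[y-2A\sqrt\tau,\ y+2A\sqrt\tau]\times[u+\tau/2,\ u+2\tau]
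\end{equation}
is not $\sqrt\tau$-thick in $G$.

Given the backbone, $\omega_B$, and the old bushes up to time $u$, these particles start
independent ordinary branching random walks. The choice of $\kappa$ gives
$H/2\ge e^{C_1(2A)^2}T^\eps\tau$ for large $T$. So Proposition~\ref{prop:thick} applies,
with $2A$ in place of $A$ and with $L=T^\eps$. There are at most $CM^3$ triples. The event
$\mathcal F$ that one of them fails therefore satisfies
\[
\bP(\mathcal F\mid\omega_B)\le CM^4\exp(-cM^\gamma)\le\tfrac12M^{-2}.
\]

We claim that on $\mathcal G\cap\mathcal F^c$, if $I$ is linked in $\omega'$, then it is good
in $\omega$. Let $(x_u)$ be a chain in $\omega'$, and let $y_u$ be a multiple of $\sqrt r$
nearest to $x_u$. In passing from $\omega'$ to $\omega$, each backbone point and each old
bush is shifted by at most $2M^\gamma\sqrt r\le2\ell$. In $\omega'$, the cell of $x_u$
contains at least $H-M^\gamma r-1\ge H/2$ non-backbone particles of old bushes. In
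$\omega$, these lie within $2\sqrt r+2\ell\le\sqrt\tau$ of $y_u$. Also
$|y_u-S_s|\le CT\ell\le M^2\sqrt r$. Hence, for every $u$, all sites of the rectangle
\eqref{e:rect} with $y=y_u$ are $\sqrt\tau$-thick in $G$.

With the backbone taken from $\omega$, consider the following lattice path. It runs from
$(S_s,s)$ through the successive points $(x_u,u+\tau)$ to $(S_t,t)$, along horizontal and
vertical segments. Each of its points is, for some $u$, within $A\sqrt\tau+2\ell$ in space
and within $r$ in time of $(x_u,u+\tau)$. Recall that $2\ell\le\sqrt\tau/2$, and that
$\tau/r$ is large. It follows that, for any offset, every box of order $k$ met by the path
lies in one of the thick rectangles, together with its $L_0$-neighbourhood. All these boxes
are full, and there are at most $CT^{1+\eps}\le M^2$ of them. This proves the claim.

Thus on $\mathcal G\cap\mathcal F^c$, if $B\in\cB$ for $\omega$, then $B\in\cB'$ for
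$\omega'$. Given $\omega_B$, the configuration $\omega'$ has the original law. Therefore
\[
\tfrac12\,\bP(B\in\cB\mid\omega_B)\le\bP(B\in\cB')+\bP(\mathcal F\mid\omega_B).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Theorem~\ref{thm:bad}(ii) does not cover blocks in which the backbone moves unusually far.
We deal with these by including a weight in the induction. Let $q=2/\gamma$, and put
\[
X_k=2^{-k}\max_{|j|\le4^k}|S_j-S_{-4^k}|,\qquad D_k=\E\big[(1+X_k)^q\Delta_k\big].
\]
Each moment of $X_k$ is bounded uniformly in $k$. Since $\Delta_k\le4^k+2k$, each $D_k$ is
finite. Note also that $\E[(1+X_B)^q\Delta_B]=D_k$ for every block $B$.

Fix $B$. Let $Y_B$ be defined in the same way as $X_{k+m}$, but with the backbone steps
belonging to $\omega_B$ set to zero. Then $Y_B$ is independent of $\omega_B$, its moments
are bounded uniformly in $k$, $m$ and $B$, and
\[
X_{k+m}\le Y_B+M^{-1/2}X_B .
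\]

If $X_B>M^\gamma$, then $1+X_{k+m}\le2M^{-\gamma}(1+Y_B)X_B$. By independence,
\begin{equation}\label{e:wild}
\E\big[(1+X_{k+m})^q\Delta_B;\ X_B>M^\gamma\big]\le CM^{-2}D_k .
\end{equation}
If $X_B\le M^\gamma$, then $1+X_{k+m}\le2+Y_B$. Split according to whether $(2+Y_B)^q$
exceeds $M^\beta$. The moment bounds and Theorem~\ref{thm:bad}(ii) give
\[
\E\big[(2+Y_B)^q\bone_{B\in\cB}\,\big|\,\omega_B\big]
\le M^\beta\,\bP(B\in\cB\mid\omega_B)+CM^{-2}
\le2M^\beta\,\bP(B\in\cB')+CM^{\beta-2}.
\]
Since $\Delta_B$ is a function of $\omega_B$, we obtain
\begin{equation}\label{e:tame}
\E\big[(1+X_{k+m})^q\bone_{B\in\cB}\,\Delta_B;\ X_B\le M^\gamma\big]
\le\big(2M^\beta\,\bP(B\in\cB')+CM^{\beta-2}\big)D_k .
\end{equation}
Multiply \eqref{e:split} by $(1+X_{k+m})^q$ and take expectations. Summing \eqref{e:wild}
and \eqref{e:tame} over the $M$ blocks, and using Theorem~\ref{thm:bad}(i), we get
\[
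D_{k+m}\le CM^3+C\big(M^{-2\beta}+M^{\beta-1}\big)D_k
\]
for large $M$ and $k$. Here $C$ depends on neither $M$ nor $k$. Fix $M$ so large that the
coefficient of $D_k$ is at most $1/2$. Then $D_{k+m}\le CM^3+D_k/2$ for all $k\ge k_0$, and
so $\sup_kD_k<\infty$. Theorem~\ref{thm:main} follows, and with it
Theorem~\ref{thm:one}.\qed

\section{Dead Ends and the Lower Bound}

Projecting onto the first three coordinates preserves our assumptions. It identifies
vertices within levels, so it cannot increase the resistance in Theorem~\ref{thm:three}. We
may therefore take $d=3$.

Let $Q$ be the covariance matrix of $\bp^1$, and put $\|x\|=(x\cdot Q^{-1}x)^{1/2}$. In this
section $C$ is an absolute constant, while $C',n_0,n_1$ may depend on $p$ and $\bp^1$.
Choose $n_1$ so that for $t\ge n_1$ we have
\[
\theta(t)\le\frac3{\sigma^2t},\qquad\E\|S_t-S_0\|^{12}\le Ct^6,\qquad
\bp^t(x)\le\frac{C}{\sqrt{\det Q}\ t^{3/2}} .
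\]
We also require, for $t\ge n_1$, that a bush survives $t$ generations with probability at
most $4/t$, and that $\#\{y:\|y\|\le\sqrt t\}\le C\sqrt{\det Q}\ t^{3/2}$. The integer $n_0$
is large compared to $n_1$ and $\sigma^{-2}$. Write
\[
D(\rho)=\{(x,t):0\le t\le\rho,\ \|x\|\le\sqrt\rho\}.
\]

\subsection{Hitting estimates}

\begin{lemma}\label{lem:hit}
(i) Let $T\ge n_0$. An ordinary branching random walk has a particle at distance more than
$R$ from its root by generation $T$ with probability at most
$C\sigma^{-2}T^{-1}(T/R^2)^6$. For a bush the same holds without the factor $\sigma^{-2}$.\\
(ii) Let $\rho\ge n_0$ and $s\ge2\rho$ be integers. A bush rooted at any site at time $-s$
visits $D(\rho)$ with probability at most $C\rho^{1/2}s^{-3/2}$.
\end{lemma}

\begin{proof}
(i) We use chaining along ancestral lines, as in \cite{DIP}. We may assume that $T=2^J$.
Put $h_j=2^{-j}T$. For a particle of generation $t\le T$, let
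$t_j=\max\{0,h_j(\lfloor t/h_j\rfloor-1)\}$ for $0\le j\le J$, and let $t_{J+1}=t$. Then
$t_0=0$ and $0\le t_{j+1}-t_j\le2h_j$.

If the particle is at distance more than $R$, then for some $j$ its ancestral line moves by
more than $2^{-j/4}R/7$ between times $t_j$ and $t_{j+1}$. When $j<J$, its ancestor at time
$t_{j+1}$ has descendants $h_{j+1}$ generations later. There are at most $C2^j$
possibilities for $(t_j,t_{j+1})$. If $h_j\ge2n_1$, the expected number of such ancestors is
therefore at most
\[
C2^j\cdot\frac1{\sigma^2h_j}\cdot\Big(\frac{2^{j/2}h_j}{R^2}\Big)^6
=\frac{C2^{-j}}{\sigma^2T}\Big(\frac T{R^2}\Big)^6 .
\]
If $h_j<2n_1$, the same bound holds with $C'$ in place of $C$. In that case
$2^{-j}\le2n_1/T$, so these terms are absorbed when $n_0$ is large. Now sum over $j$. For a
bush, the expected numbers are multiplied by $\sigma^2$.

(ii) The expected number of particles of the bush at $(y,-\rho)$ is at most
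$C\sigma^2(\det Q)^{-1/2}s^{-3/2}$. Such a particle has a descendant in $D(\rho)$ with
probability at most $C\sigma^{-2}\rho^{-1}\min\{1,(\rho/\|y\|^2)^6\}$. This follows from the
bound on $\theta(\rho)$ if $\|y\|\le2\sqrt\rho$, and from (i) otherwise. Now sum over $y$.
\end{proof}

\subsection{Connections in a half-space}

\begin{proposition}\label{prop:arm}
There is a universal $\vartheta>0$ such that the following holds for all $n,h\ge1$. In the
trace of $\mathcal T^{(n)}$, the image of $V_n$ is joined to level $n+h$ by a path within
levels at least $n$ with probability at most $C'h^{-\vartheta}$.
\end{proposition}

\begin{proof}
Translate so that $V_n$ is at $(o,0)$, and follow the backbone backwards. We see a random
walk $W$, a bush $b_s$ rooted at $(W_s,-s)$ for each $1\le s\le n$, and an ordinary process
$b_0$ rooted at $(o,0)$. Extending this to all $s\ge1$ only adds edges. Let $\mathcal C$ be
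the cluster of $(o,0)$ in the half-space $\{t\ge0\}$. Every edge in this half-space belongs
to some $b_s$.

Let $\Lambda$ be a large absolute integer, and put $\rho_i=n_0\Lambda^{2i}$. We group the
$b_s$ into \emph{windows}. Window $0$ is $0\le s\le\Lambda\rho_0$, and window $i\ge1$ is
$\rho_i/\Lambda<s\le\Lambda\rho_i$. Call $i\ge1$ \emph{empty} if no bush in window $i$
reaches time $0$. These events are independent of each other and of $W$. Their
probabilities $\pi_i$ satisfy $\pi_i\ge\prod_s(1-4/s)\ge\Lambda^{-9}$, the product being
over window $i$.

A window $j<i$ \emph{spoils} $i$ if it has a particle in $\{t\ge0\}\setminus D(\rho_i)$. A
window $j>i$ spoils $i$ if it has a particle in $D(\rho_i)$. If $i$ is empty and not
spoiled, then no edge of the half-space leaves $D(\rho_i)$, and so
$\mathcal C\subset D(\rho_i)$.

We claim that, for every finite non-empty $\cK\subset\{1,2,\dots\}$,
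\begin{equation}\label{e:spoil}
\bP(\text{every }i\in\cK\text{ is spoiled})\le e^{-4|\cK|}.
\end{equation}

\emph{Spoiling by earlier windows.} Let $w_0=o$, and $w_j=W_{\rho_j/\Lambda}$ for $j\ge1$.
For $y\ge0$ put $R_{j,y}=2^{-y-1}\sqrt{\rho_{j+y+1}}$, which increases with $y$. Let $Y_j$
be the least $y\ge0$ such that all trees in window $j$ have height at most $R_{j,y}^2$, and
all their particles, roots included, are within $R_{j,y}$ of $w_j$. The $Y_j$ are
independent. The survival estimate, Lemma~\ref{lem:hit}(i), and Doob's inequality for $W$
give
\[
\bP(Y_j>y)\le C\Lambda\rho_j/R_{j,y}^2\le(C/\Lambda)^{y+1}.
\]
Suppose that $Y_j<i-j$ for all $j<i$. Then all particles of the windows $j<i$ have time
coordinate at most $\rho_i$, and are within $\sum_{j<i}2^{-(i-j)}\sqrt{\rho_i}\le\sqrt{\rho_i}$
of $o$. So if $i$ is spoiled by an earlier window, then $i\in(j,j+Y_j]$ for some $j$.

\emph{Spoiling by later windows.} Let $Y_j'$ be the largest $y$ such that window $j$ spoils
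$j-y$, with $Y_j'=0$ if it spoils no smaller index. Given $W$, the $Y'_j$ are independent.
For $1\le y<j$, Lemma~\ref{lem:hit}(ii) gives
\begin{equation}\label{e:inward}
\bP(Y_j'\ge y\mid W)\le C\rho_{j-y}^{1/2}\sum_{s>\rho_j/\Lambda}s^{-3/2}\le(C/\sqrt\Lambda)^y .
\end{equation}
If $i$ is spoiled by a later window, then $i\in[j-Y_j',j)$ for some $j$.

Now let $\xi_j=|\cK\cap(j,j+Y_j]|$. We have
\[
\E e^{12\xi_j}\le1+\sum_{i\in\cK,\ i>j}e^{12(i-j)}\,\bP(Y_j\ge i-j).
\]
If $\Lambda$ is large, multiplying over $j$ gives $\E\exp(12\sum_j\xi_j)\le e^{|\cK|}$. Hence
$\sum_j\xi_j\ge|\cK|/2$ with probability at most $e^{-5|\cK|}$. Conditioning on $W$, the
same argument applies to $\xi_j'=|\cK\cap[j-Y_j',j)|$. If all of $\cK$ is spoiled, one of
the two sums is at least $|\cK|/2$. This proves \eqref{e:spoil}.

Empty windows spoil nothing. The event that all of $\cK$ is empty is independent of $W$ and
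of the windows outside $\cK$. So \eqref{e:spoil} implies that
\[
\bP(\text{every }i\in\cK\text{ is empty and spoiled})\le e^{-4|\cK|}\prod_{i\in\cK}\pi_i .
\]
Fix $J\ge1$, and put $\mu=\sum_{i\le J}\pi_i\ge J\Lambda^{-9}$ and $l=\lceil\mu/2\rceil$. If
$\mathcal C\not\subset D(\rho_J)$, then either fewer than $\mu/2$ of the indices $i\le J$ are
empty, or some $l$ of them are all empty and spoiled. Using \eqref{e:tail} for the first
possibility, we get
\[
\bP(\mathcal C\not\subset D(\rho_J))\le e^{-\mu/8}+e^{-4l}\frac{\mu^l}{l!}
\le e^{-\mu/8}+(2e^{-3})^l\le2\exp(-J\Lambda^{-9}/8).
\]
The proposition follows with $\vartheta=\Lambda^{-9}/(16\log\Lambda)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:three} and Corollary \ref{cor:walk}}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For $n<j\le2n$, let $\Pi_j$ be the set of edges from level $j-1$ to level $j$ whose upper
endpoint is joined to level $3n$ within levels at least $j$. A path from level $n$ to level
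$3n$ uses an edge of $\Pi_j$, namely its last step from level $j-1$ to level $j$. Thus the
$\Pi_j$ are disjoint cutsets. They are determined by the first $3n$ generations.

Put $\Xi=\sum_j|\Pi_j|$. The edges of $\Pi_j$ correspond to particles of generation $j$. So
\eqref{e:bias} and Proposition~\ref{prop:arm} give $\E'\Xi\le C'n^{1-\vartheta}$. Since $\bP$
has density $Z_{3n}$ with respect to $\bP'$ on the first $3n$ generations,
\[
\bP(\Xi>n^{2-\vartheta/2})\le\bP(Z_{3n}>n^{1+\vartheta/4})+n^{1+\vartheta/4}\,\bP'(\Xi>n^{2-\vartheta/2})
\le C'n^{-\vartheta/4}.
\]
Outside this event, the Nash-Williams and Cauchy--Schwarz inequalities show that the
resistance between the levels up to $n$ and level $3n$ is at least
\[
\sum_{j=n+1}^{2n}\frac1{|\Pi_j|}\ge\frac{n^2}{\Xi}\ge n^{\vartheta/2}.
\]
By Borel--Cantelli, this holds almost surely for all large powers of $2$. For general $n$,
use the power of $2$ in $[n,2n)$ and monotonicity. The theorem follows with
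$\zeta=\vartheta/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:walk}]
Let $\Vol(n)=Z_1+\dots+Z_n$. Let $\eta_n$ be the hitting time of level $n$ by the walk, whose
law given the trace we denote by $P$. The expected number of visits to the root before
$\eta_n$, divided by the degree of the root, is $\cR_n$. Hence
\[
g_T\le\cR_{T+1}\qquad\text{and}\qquad\cR_n\le g_T+P(\eta_n>T)\,\cR_n .
\]
Since $\cR_n\le n$, the commute time identity bounds the mean of $\eta_n$ by $2n\Vol(n)$. So
$g_T\ge\cR_n/2$ whenever $T\ge4n^5$ and $\Vol(n)\le n^4$. The last condition fails with
probability $O(n^{-2})$. Together with Theorems~\ref{thm:one} and \ref{thm:three}, this
gives (i) and the first statement of (ii).

For the second statement, \eqref{e:bias} gives $\bP(Z_j\le x)\le x\theta(j)$. Apply this
with $x=n^{1-\zeta/8}$ and $n/2<j\le n$. Markov's inequality shows that
$\Vol(n)\ge n^{2-\zeta/8}/4$ except with probability $O(n^{-\zeta/8})$. By Borel--Cantelli
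along powers of $2$, almost surely $\Vol(n)\ge n^{2-\zeta/4}$ for all large $n$.

Let $\mathcal V$ be the set of vertices at levels at most $n$. The degree measure is
invariant, so at any time the walk is at $v$ with probability at most $\deg(v)/\Vol(n)$.
Decompose according to the last visit to $\mathcal V$ before $\eta_{6n}$. This gives
\[
P(\eta_{6n}\le T)\le\frac T{\Vol(n)}\sum_{v\in\mathcal V}\deg(v)\,
P_v(\text{reach level }6n\text{ before returning to }\mathcal V).
\]
The sum is the effective conductance between $\mathcal V$ and level $6n$, which is at most
$n^{-\zeta}$. Taking $T=n^{2+\zeta/2}$ completes the proof.
\end{proof}

\end{document}
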